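\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Bias}{Bias}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Parity, nowhere-zero $k$-flows and the Tutte~polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodall expressed the number $F(G;4)$ of nowhere-zero $\Z_4$-flows of a graph as a bias in the parity of $\lfloor\frac{|A|+|B|+|C|}{3}\rfloor$, where $A,B,C$ are random subgraphs with eulerian symmetric differences. We obtain such a formula for $F(G;k)$ for every $k$, using a flow condition on random subgraphs and a weighted sum of their sizes. The weights can be dispensed with if and only if $k=4$ or $k-1$ is a power of $2$. This follows from a complete list of the points $(x,y)$ with $(x-1)(y-1)\neq1$ at which the Tutte polynomial can be obtained from total size, for any number of subgraphs, any finite abelian group and any modulus. For every $k$, the existence of a nowhere-zero $k$-flow is equivalent to a bias in the total size, modulo $4$, of $O(\log k)$ subgraphs.
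\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite multigraph with Tutte polynomial $T(G;x,y)$ and flow polynomial $F(G;k)$, and $\HH_k$ is the hyperbola $(x-1)(y-1)=k$. Goodall~\cite{G08} found that several values of $T$ on $\HH_2$ and $\HH_4$ measure the effect of an eulerian condition on the sizes of random subgraphs. For his principal result \cite[Theorem~2.20]{G08}, choose $A,B,C\subseteq E$ uniformly at random. Let $\Delta$ be the event that their pairwise symmetric differences are eulerian, and $\Sigma$ the event that $\lfloor(|A|+|B|+|C|)/3\rfloor$ is even. With $\Bias=2\PP-1$, his theorem says that
\begin{equation}\label{eq:main}
\frac{\Bias(\Sigma\mid\Delta)}{\Bias(\Sigma)}=\frac{F(G;k)}{(k-1)^{|E|}\,\PP(\Delta)}
\end{equation}
for $k=4$; here $\PP(\Delta)=4^{-r(G)}$. So the conditional bias is non-zero exactly when $G$ has a nowhere-zero $4$-flow. He also proved a version for $k=2$ \cite[Theorem~2.18]{G08}. This article extends~\eqref{eq:main} to every $k$ and determines how much of its original form can be kept. We allow $\Delta$ to be any event saying that a fixed linear combination of the subgraphs, with coefficients in a finite abelian group, is a flow. Goodall's event arises from the three non-zero elements of $\F_2^2$.

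In section~\ref{sec:all} we prove~\eqref{eq:main} for every $k\geq3$, where $\Sigma$ says that $\lfloor S/(k-1)\rfloor$ is even and $S$ is a weighted sum of sizes. Theorem~\ref{thm:all} in fact gives infinitely many evaluations on each $\HH_k$, $k\geq2$.

In section~\ref{sec:crit} we take $S$ to be the total size. Theorem~\ref{thm:crit} characterises, for every $k$, the graphs with a nowhere-zero $k$-flow by a bias in the parity of $\lfloor S/2\rfloor$. When $k=2^j+1$ the exact formula~\eqref{eq:main} holds with $2j$ subgraphs. This gives a restatement of Tutte's $5$-flow conjecture in terms of four random subgraphs.

Section~\ref{sec:class} contains our main result, Theorem~\ref{thm:class}, which lists all points off the trivial hyperbola $\HH_1$ that can be obtained from total size. Goodall \cite[Corollary~2.10, Theorem~2.11]{G08} treated this question for two or three subgraphs with eulerian symmetric differences. Here the number of subgraphs, the group and the coefficients are unrestricted. The list shows that $F(G;k)$ is obtained precisely for $k=4$ and $k=2^j+1$, so Goodall's theorem is the only case outside one infinite family.

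In section~\ref{sec:eul} we show that eulerian conditions give $F(G;k)$ only for $k=2,4$, even with weights. We also find, to within a factor of $4$, the least number of subgraphs needed for each $k$.

Probabilistic statements of this kind go back to Matiyasevich~\cite{M04}, and parity criteria to Alon and Tarsi~\cite{AT92}. Onn~\cite{Onn04} has a parity criterion for nowhere-zero $k$-flows for all $k$. It asks that at least one of $(k-1)^{|E|}$ signed counts be non-zero, whereas ours uses a single count of known sign. Other character-sum interpretations of Tutte, chromatic and flow polynomial values appear in \cite{G06,G08b,KLM17}, and a different parity bias, in the lengths of closed walks, is related to flows in~\cite{Luo26}. The notion of bias, its Fourier expansion and the use of Galois conjugation to restrict the modulus are taken from~\cite{G08}. Lemma~\ref{lem:rigid} is a version for complex weights and oriented graphs of the characterisation by Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN11} of the homomorphism functions that specialise the Tutte polynomial.

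\subsection{Notation and definitions}

A set $A\subseteq E$ is identified with the spanning subgraph $(V,A)$. It has indicator vector $1_A$, rank $r(A)$ and nullity $n(A)=|A|-r(A)$, and $r(G)=r(E)$, $n(G)=n(E)$. Then
\[
T(G;x,y)=\sum_{A\subseteq E}(x-1)^{r(G)-r(A)}(y-1)^{n(A)}
\]
and $F(G;k)=(-1)^{n(G)}T(G;0,1-k)$.

Every graph carries an arbitrary orientation. For a finite abelian group $Q$, a \emph{$Q$-flow} is a vector in $Q^E$ whose inflow and outflow agree at each vertex. There are $F(G;|Q|)$ nowhere-zero $Q$-flows, and $G$ has a nowhere-zero $k$-flow if and only if $F(G;k)>0$~\cite{T54}.

Random subgraphs are always uniform and independent. Given \emph{coefficients} $g_1,\dots,g_m\in Q$ and random $A_1,\dots,A_m\subseteq E$, we write $\Delta$ for the event that
\[
g_11_{A_1}+\dots+g_m1_{A_m}\quad\text{is a $Q$-flow.}
\]
It occurs when all the $A_i$ are empty, so $\PP(\Delta)>0$. We put $\Bias(\Sigma)=2\PP(\Sigma)-1$ and $\Bias(\Sigma\mid\Delta)=2\PP(\Sigma\mid\Delta)-1$.

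\subsection{The Fourier transform and roots of unity}

A function $w:Q\to\C$ is identified with the element $\sum_g w(g)X^g$ of the group algebra $\C[Q]$. For $U\subseteq Q$ let $[U]=\sum_{g\in U}X^g$. Each character $\chi$ of $Q$ extends linearly to a ring homomorphism $\C[Q]\to\C$. The values $\chi(w)$ determine $w$, and
\begin{equation}\label{eq:conv}
\sum_{h_1+\dots+h_s=0}\ \prod_{i}w_i(h_i)=\frac1{|Q|}\sum_\chi\prod_i\chi(w_i).
\end{equation}
For a subgroup $H$, let $H^\perp$ be the group of characters trivial on $H$. For a prime $p$, a character of $H$ of $p$-power order extends to a character of $Q$ of $p$-power order. In particular, if $p$ divides $|H|$, there is a character of $p$-power order outside $H^\perp$.

For each prime $\ell$ fix an extension $v_\ell$ of the $\ell$-adic valuation to the algebraic numbers, with $v_\ell(\ell)=1$. For a root of unity $\eta\neq1$ we have \cite[Chapters~1 and~2]{W97}
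\begin{equation}\label{eq:val}
v_\ell(1-\eta)=\begin{cases}1/\phi(\ell^a)&\text{if $\eta$ has order $\ell^a$ for some $a\geq1$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\phi$ is Euler's function. We also use the elementary formulae
\begin{equation}\label{eq:lte}
v_2\big((-3)^j-1\big)=v_2(4j),\qquad v_3\big((-2)^j-1\big)=v_3(3j)\qquad(j\geq1).
\end{equation}

\subsection{Flows and weight enumerators}

For $w\in\C[Q]$ the complete weight enumerator of the $Q$-flows is
\[
Z(G;w)=\sum_{Q\text{-flows }z}\ \prod_{e\in E}w(z_e).
\]
For a subgroup $H$ of order $k$ and $y\neq1$, define
\[
\Pi_{H,y}=1+\frac{y-1}{k}[H].
\]
Then $\chi(\Pi_{H,y})$ equals $y$ for $\chi\in H^\perp$ and $1$ otherwise. A group homomorphism $\theta$ carries $\Pi_{H,y}$ to $\Pi_{\theta(H),y}$. There are $k^{n(A)}$ $H$-flows supported within $A$, so for $(x,y)\in\HH_k$
\begin{equation}\label{eq:potts}
Z(G;\Pi_{H,y})=\sum_{A\subseteq E}\Big(\frac{y-1}{k}\Big)^{|A|}k^{n(A)}=(x-1)^{-r(G)}T(G;x,y).
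\end{equation}

\section{The Tutte polynomial on $\HH_k$}\label{sec:all}

\subsection{Bias}

The coefficient of $X^g$ in $\prod_i(1+t_iX^{g_i})$ is the sum of $\prod_{i\in I}t_i$ over the sets $I$ with $\sum_{i\in I}g_i=g$. Applying this at each edge $e$, with $I=\{i:e\in A_i\}$, gives
\begin{equation}\label{eq:gen}
\mathbb{E}\Big[1_\Delta\prod_i t_i^{|A_i|}\Big]=2^{-m|E|}\,Z\Big(G;\prod_i(1+t_iX^{g_i})\Big).
\end{equation}
For $d\geq1$ and $t^d=-1$ put $a_t=\frac1d\sum_{j=0}^{d-1}t^{-j}=\frac{2}{d(1-t^{-1})}$. Then
\begin{equation}\label{eq:wave}
(-1)^{\lfloor s/d\rfloor}=\sum_{t^d=-1}a_tt^s,\qquad a_t+a_{\bar t}=\frac2d.
\end{equation}
Indeed, the first identity holds for $0\leq s<d$ by orthogonality, and both sides change sign when $s$ increases by $d$.

\begin{lem}\label{lem:bias}
Let $S=\sum_i c_i|A_i|$ with $c_i\in\Z$, let $\Sigma$ be the event that $\lfloor S/d\rfloor$ is even, and put $w_t=\prod_i(1+t^{c_i}X^{g_i})$. Then, with $\chi_0$ the trivial character,
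\begin{align*}
\PP(\Delta)\Bias(\Sigma\mid\Delta)&=2^{-m|E|}\sum_{t^d=-1}a_tZ(G;w_t),\\
\Bias(\Sigma)&=2^{-m|E|}\sum_{t^d=-1}a_t\,\chi_0(w_t)^{|E|}.
\end{align*}
\end{lem}
\begin{proof}
The first formula combines~\eqref{eq:gen} and~\eqref{eq:wave}. The second is the first for the trivial group.
\end{proof}

\subsection{Two factorisations}

Let $U_d(X)=X^{1-d}+X^{3-d}+\dots+X^{d-1}=(X^d-X^{-d})/(X-X^{-1})$. Then
\begin{equation}\label{eq:U}
U_{de}(X)=U_d(X)\,U_e(X^d).
\end{equation}

\begin{lem}\label{lem:shift}
Let $k\geq2$, let $y\neq1$ be an integer with $y\equiv1\pmod k$, and put $d=|y|$. In $\C[\Z_{2k}]$, with $H=2\Z_{2k}$, we have $X^{y-1}U_d(X)=\frac dy\,\Pi_{H,y}$.
\end{lem}
\begin{proof}
If $y=d$, the left side is $1+X^2+\dots+X^{2d-2}=1+\frac{d-1}k[H]$. If $y=-d$, then $X^{y-1}=X^{d+1}$ and the left side is $X^2+\dots+X^{2d}=\frac{d+1}k[H]-1$.
\end{proof}

\begin{lem}\label{lem:prod}
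If $d\geq2$ and $t^d=-1$, then
\[
\prod_{j=1}^{d-1}(1+t^jX)(1+t^jX^{-1})(1+t^j)^2=
\begin{cases}(-1)^{d-1}d\,U_d(X)&\text{if $t$ has order $2d$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
The order of $t$ is $2e$ for a divisor $e$ of $d$. If $e<d$, the factor $1+t^e$ vanishes. If $e=d$, the numbers $t^{\pm j}$ are the $2d$th roots of unity other than $\pm1$. Since $1+t^jX^{-1}=t^jX^{-1}(1+t^{-j}X)$,
\[
\prod_{j=1}^{d-1}(1+t^jX)(1+t^jX^{-1})=t^{\binom d2}X^{1-d}\,\frac{1-X^{2d}}{1-X^2}=t^{\binom d2}U_d(X).
\]
Multiply this by its value at $X=1$ and use $t^{d(d-1)}=(-1)^{d-1}$.
\end{proof}

\subsection{Evaluations for every $k$}

The sums in Lemma~\ref{lem:bias} have $d$ terms, and in general these give different graph invariants. The next construction makes the enumerator $Z(G;w_t)$ the same for all primitive roots $t$, and zero for the others.

\begin{thm}\label{thm:all}
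Let $k\geq2$ and $(x,y)\in\HH_k$, where $y$ is an integer, $y\equiv1\pmod k$ and $d=|y|\geq2$. Choose random subgraphs $A_j,B_j,C_j,D_j$ for $1\leq j<d$. Let $\Delta$ be the event that
\[
\sum_{j}(1_{A_j}-1_{B_j})+(y-1)(1_{C_1}+1_{D_{d-1}})
\]
is a $\Z_{2k}$-flow, and $\Sigma$ the event that
\[
\Big\lfloor\frac1d\sum_j j\big(|A_j|+|B_j|+|C_j|+|D_j|\big)\Big\rfloor
\]
is even. Then $\Bias(\Sigma)\neq0$ and
\[
\frac{\Bias(\Sigma\mid\Delta)}{\Bias(\Sigma)}=\frac{T(G;x,y)}{y^{|E|}(x-1)^{r(G)}\,\PP(\Delta)}.
\]
In particular, taking $y=1-k$ gives~\eqref{eq:main} for every $k\geq3$.
\end{thm}
\begin{proof}
We may assume $E\neq\emptyset$. Put $h=X^{y-1}$, so that $h^2=1$. If $t^d=-1$, the subgraphs $C_1$ and $D_{d-1}$ contribute to $w_t$ the factor
\[
(1+th)(1+t^{d-1}h)=(t+t^{d-1})h=(1+t)(1+t^{d-1})h.
\]
Hence $w_t$ is $h$ times the product in Lemma~\ref{lem:prod}. By Lemma~\ref{lem:shift}, $w_t=(-1)^{d-1}y\,\Pi_{H,y}$ if $t$ has order $2d$, and $w_t=0$ otherwise. The roots of order $2d$ form conjugate pairs, so their coefficients $a_t$ sum to $\phi(2d)/d$. With $\beta=(-16)^{1-d}y$, Lemma~\ref{lem:bias} and~\eqref{eq:potts} give
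\[
\PP(\Delta)\Bias(\Sigma\mid\Delta)=\frac{\phi(2d)}d\,\beta^{|E|}\,\frac{T(G;x,y)}{(x-1)^{r(G)}},\qquad
\Bias(\Sigma)=\frac{\phi(2d)}d\,(\beta y)^{|E|}.\qedhere
\]
\end{proof}

The theorem covers the points $(1+1/c,\,1+ck)$ for all integers $c\geq1$ and $k\geq2$. These include infinitely many points on each of infinitely many lines, so the evaluations determine the whole Tutte polynomial.

\section{A parity criterion for nowhere-zero $k$-flows}\label{sec:crit}

In this section $S$ is the total size of all the subgraphs chosen, and $\Sigma$ is the event that $\lfloor S/2\rfloor$ is even. Only $t=\pm\ii$ occur in Lemma~\ref{lem:bias}, and for these
\begin{equation}\label{eq:pair}
(1+tX^b)(1+tX^{-b})=t(X^b+X^{-b})=t\,U_2(X^b).
\end{equation}

\begin{thm}\label{thm:crit}
Let $k\geq2$ and $s=\lceil\log_2(k-1)\rceil$. Put $b_0=k$, $b_i=2^{i-1}$ for $1\leq i<s$, and $b_s=k-1-2^{s-1}$ if $s\geq1$. Choose random subgraphs $A_i,B_i$ for $0\leq i\leq s$, and let $\Delta$ be the event that $\sum_i b_i(1_{A_i}-1_{B_i})$ is a $\Z_{2k}$-flow. Then
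\[
(-1)^{\lfloor(s+1)|E|/2\rfloor}\Bias(\Sigma\mid\Delta)\geq0,
\]
with strict inequality if and only if $G$ has a nowhere-zero $k$-flow.
\end{thm}
\begin{proof}
By~\eqref{eq:pair}, $w_t=t^{s+1}u$ with $u=\prod_{i=0}^s(X^{b_i}+X^{-b_i})$. The subset sums of $b_1,\dots,b_s$ are exactly $0,1,\dots,k-2$. So $u=2X^2\prod_{i=1}^s(1+X^{2b_i})$ has positive coefficients at $2,4,\dots,2k-2$ and zero coefficients elsewhere. These are the non-zero elements of $2\Z_{2k}\cong\Z_k$. Thus $Z(G;u)\geq0$, with strict inequality exactly when $F(G;k)>0$. Finally, Lemma~\ref{lem:bias} and~\eqref{eq:wave} give
\[
\PP(\Delta)\Bias(\Sigma\mid\Delta)=(-1)^{\lfloor(s+1)|E|/2\rfloor}\,4^{-(s+1)|E|}\,Z(G;u).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:fermat}
Let $k=2^j+1$ with $j\geq1$. Choose random subgraphs $A_i,B_i$ for $0\leq i<j$, and let $\Delta$ be the event that $\sum_i2^i(1_{A_i}-1_{B_i})$ is a $\Z_k$-flow. Then $\Bias(\Sigma)\neq0$ and~\eqref{eq:main} holds.
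\end{thm}
\begin{proof}
By~\eqref{eq:U} and~\eqref{eq:pair}, $w_t=t^jU_{k-1}(X)=t^j[\Z_k\setminus\{0\}]$. With $\varepsilon=(-1)^{\lfloor j|E|/2\rfloor}$, Lemma~\ref{lem:bias} gives $\Bias(\Sigma)=\varepsilon2^{-j|E|}$ and $\PP(\Delta)\Bias(\Sigma\mid\Delta)=\varepsilon4^{-j|E|}F(G;k)$.
\end{proof}

\begin{cor}
Consider the quadruples $A,B,C,D\subseteq E$ for which $1_A+2\cdot1_B+3\cdot1_C+4\cdot1_D$ is a $\Z_5$-flow. The sum of $(-1)^{\lfloor(|A|+|B|+|C|+|D|)/2\rfloor}$ over them is $(-1)^{|E|}F(G;5)$.
\end{cor}

Tutte's $5$-flow conjecture is therefore the assertion that, for a bridgeless graph, the two parities are never equally frequent.

\section{The evaluations obtainable from total size}\label{sec:class}

A \emph{scheme} consists of a finite abelian group $Q$, coefficients $g_1,\dots,g_m\in Q$, a modulus $q$, and two events $\Sigma,\Sigma'$ given by conditions on the residues of $|A_1|,\dots,|A_m|$ modulo $q$. None of these data depends on $G$. The scheme is \emph{unweighted} if both conditions involve only the residue of $|A_1|+\dots+|A_m|$. Put
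\[
\Phi(G)=\PP(\Sigma\cap\Delta)-\PP(\Sigma'\cap\Delta),
\]
which is $\PP(\Delta)\Bias(\Sigma\mid\Delta)$ when $\Sigma'$ is the complement of $\Sigma$. The scheme \emph{represents} $(x,y)\in\C^2$ if there is a function $c$ such that
\[
\Phi(G)=c\big(r(G),n(G)\big)\,T(G;x,y)
\]
for all oriented graphs $G$, and $\Phi(G_0)\neq0$ for some $G_0$ of positive rank and nullity. The two events and the factor $c$ follow the formulation in \cite[Corollary~2.10]{G08}. On $\HH_1$ the Tutte polynomial itself depends only on rank and nullity, so we exclude this curve.

\begin{thm}\label{thm:class}
A point $(x,y)\in\C^2\setminus\HH_1$ is represented by an unweighted scheme if and only if $k=(x-1)(y-1)$ is an integer, $k\geq2$, and one of the following holds, where $j$ denotes a positive integer:
\begin{enumerate}
\item[(a)] $y=0$ and $k$ is prime;
\item[(b)] $y=-1$ and $k\in\{2,4\}$;
\item[(c)] $y=\pm2^j$ and $y\equiv1\pmod k$;
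\item[(d)] $y=\pm3^j$ and $y\equiv1\pmod{2k}$;
\item[(e)] $y=(-3)^{\pm j}$ and $k$ is a power of $2$ dividing $4j$;
\item[(f)] $y=(-2)^{-j}$ and $k$ is a power of $3$ dividing $3j$.
\end{enumerate}
In each case one may take $q\in\{2,3,4,6\}$ and $c$ nowhere zero.
\end{thm}

The six points obtained from total size in \cite[Section~2]{G08} are $(-1,0)$ in (a), the two points in (b), and $(-\frac12,-\frac13)$, $(-2,-\frac13)$, $(0,-3)$ in (e). (The point $(-2,\frac13)$ found there uses $|A|-|B|$.) The instances $(-2,0)$ of (a) and $(2,4)$ of (c) appear, in the language of orientations, in \cite[Section~5]{G08}; see also~\cite{G06}.

\begin{cor}\label{cor:flow}
Let $k\geq2$. The flow point $(0,1-k)$ is represented by an unweighted scheme if and only if $k=4$ or $k=2^j+1$ with $j\geq0$. The chromatic point $(1-k,0)$ is so represented if and only if $k$ is prime.
\end{cor}
\begin{proof}
For $y=1-k$, cases (a), (d) and (f) are impossible. Case (b) gives $k=2$, and case (c) gives $k=2^j+1$. In case (e), $k=3^j+1$ must divide $4j$, which happens only for $j=1$. The value $y=0$ occurs only in (a).
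\end{proof}

The rest of this section proves Theorem~\ref{thm:class}.

\subsection{Reduction to an identity in the group algebra}

We abbreviate $T(G;x,y)$ to $T(G)$. The cycle of length $s$ has $T=y+x+\dots+x^{s-1}$, and the graph of $s$ parallel edges has $T=x+y+\dots+y^{s-1}$.

\begin{lem}\label{lem:sep}
Suppose a scheme represents $(x,y)\notin\HH_1$. Then $y\in\mathbb{Q}$. Moreover there are roots of unity $t_1,\dots,t_m$, all equal if the scheme is unweighted, and $a,b\neq0$, such that $w=\prod_i(1+t_iX^{g_i})$ satisfies
\begin{equation}\label{eq:TG}
Z(G;w)=a^{r(G)}b^{n(G)}T(G)\quad\text{for all oriented graphs }G.
\end{equation}
\end{lem}
\begin{proof}
Let $L$ be the $q$th cyclotomic field. By Fourier inversion, $1_\Sigma-1_{\Sigma'}$ is an $L$-linear combination of functions $\prod_it_i^{|A_i|}$ with $t_i^q=1$. In the unweighted case only terms with $t_1=\dots=t_m$ are needed. Apply~\eqref{eq:gen} and collect equal functions of $G$. This gives $\Phi=\sum_u\beta_uZ_u$, where $\beta_u\in L\setminus\{0\}$ and the $Z_u$ are distinct functions of the form on the right of~\eqref{eq:gen}.

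Each $Z_u$ is multiplicative over disjoint unions and equals $1$ on edgeless graphs. Distinct functions with these properties are linearly independent, by Dedekind's argument: given a shortest relation, choose $G'$ with $Z_1(G')\neq Z_2(G')$, evaluate the relation at $G\sqcup G'$, and subtract $Z_1(G')$ times its value at $G$ to obtain a shorter one.

If $T(G)=0$, then $\Phi(G\sqcup G'')=0$ for all $G''$, so independence gives $Z_u(G)=0$ for all $u$. If $G$ and $G'$ have the same rank and nullity, then
\[
T(G')\,\Phi(G\sqcup G'')=T(G)\,\Phi(G'\sqcup G'')
\]
for all $G''$, so $T(G')Z_u(G)=T(G)Z_u(G')$. Hence $Z_u(G)=c_u(r(G),n(G))T(G)$, where $c_u$ is multiplicative on the additive monoid
\[
\Lambda=\{(r(G),n(G)):T(G)\neq0\}.
\]
This monoid contains every pair of positive integers. If $xy\neq0$, use bridges and loops. If $x=0$, then $y\neq0$, and we use a cycle and loops. If $y=0$, use parallel edges and bridges.

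Choose $u$ with $Z_u(G_0)\neq0$. Every element of $\Lambda$ is a summand, within $\Lambda$, of a multiple of $(r(G_0),n(G_0))$. So $c_u$ is nowhere zero on $\Lambda$ and extends to a homomorphism $\Z^2\to\C^\times$. This proves~\eqref{eq:TG}.

For $s=1,2,3$ let $G_s$ consist of $s$ parallel edges and $3-s$ loops. These graphs have rank $1$ and nullity $2$, and their Tutte polynomials are $xy^2$, $y(x+y)$ and $x+y+y^2$. With $k=(x-1)(y-1)\neq1$, the consecutive differences are $y(1-k)$ and $1-k$. Therefore
\[
y=\frac{Z_u(G_2)-Z_u(G_1)}{Z_u(G_3)-Z_u(G_2)}\in L.
\]
Let $\sigma$ be an automorphism of $L$. As $\Phi$ is rational-valued, independence shows that $\sigma\circ Z_u$ is one of the $Z_{u'}$. It is non-zero at $G_0$, so the last display also holds for $u'$. Thus $\sigma(y)=y$ for every $\sigma$, and $y\in\mathbb{Q}$.
\end{proof}

\begin{lem}[cf.~\cite{GGN11}]\label{lem:rigid}
Suppose $w\in\C[Q]$ satisfies~\eqref{eq:TG}, with $ab\neq0$ and $k=(x-1)(y-1)\neq1$. Then $k$ is an integer, $k\geq2$, and there are subgroups $K\leq H\leq Q$ with $|H/K|=k$ such that $w=a\big([H]+(x-1)[K]\big)$.
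\end{lem}
\begin{proof}
We use the linear independence of the sequences $(\lambda^s)_{s\geq1}$ and $(s\lambda^s)_{s\geq1}$, for $\lambda\in\C^\times$. If $x=1$, directed cycles give $\sum_gw(g)^s=a^{s-1}b(s-1+y)$ for all $s\geq1$, which is impossible. If $y=1$, parallel edges and~\eqref{eq:conv} give $|Q|^{-1}\sum_\chi\chi(w)^s=ab^{s-1}(s-1+x)$, again impossible. So $k\neq0$.

Replace $w$ by $w/a$. Then $Z(G;w)=\kappa^{n(G)}W(G)$, where $\kappa=b/(a(x-1))$ and
\[
W(G)=(x-1)^{n(G)}T(G)=\sum_{A\subseteq E}k^{n(A)}(x-1)^{|E\setminus A|}.
\]
The cycle of length $l$ has $W=x^l+k-1$. Two vertices joined by internally disjoint paths of lengths $l_1,\dots,l_s$ have
\[
kW=\prod_i(x^{l_i}+k-1)+(k-1)\prod_i(x^{l_i}-1).
\]
For a positive integer $k$ this is~\eqref{eq:conv}, since $W$ then counts $\Z_k$-flows with weight $x$ for each zero edge. Being a polynomial identity, it holds for all $k$.

Orient the cycles cyclically, and the paths from one end vertex to the other. By linearity, for all polynomials $P,P_1,\dots,P_s$ vanishing at $0$,
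\begin{align}
\sum_gP(w(g))&=\kappa\big(P(x)+(k-1)P(1)\big),\label{eq:cyc}\\
\sum_{h_1+\dots+h_s=0}\ \prod_iP_i(w(h_i))&=\frac{\kappa^{s-1}}k\Big(\prod_i\big(P_i(x)+(k-1)P_i(1)\big)\notag\\
&\qquad\qquad+(k-1)\prod_i\big(P_i(x)-P_i(1)\big)\Big).\label{eq:theta}
\end{align}
By interpolation, these polynomials may be given any values at finitely many non-zero points. So~\eqref{eq:cyc} shows that $w$ takes values in $\{0,1,x\}$, that $U=w^{-1}(1)$ has $\kappa(k-1)$ elements, and that $U'=w^{-1}(x)$ has $\kappa$ elements if $x\neq0$.

Let $H$ be the subgroup generated by $U$. Take $P_i(1)=1$ and $P_i(x)=0$ in~\eqref{eq:theta}, and apply~\eqref{eq:conv} in $H$. For all $s\geq1$ we get
\[
\frac1{|H|}\sum_{\chi}\chi([U])^s=\frac1{\kappa k}\big(|U|^s+(k-1)(-\kappa)^s\big),
\]
summing over the characters of $H$. Only the trivial character has $\chi([U])=|U|$, and $|U|\neq-\kappa$ since $k\neq0$. Hence $|H|=\kappa k$, and exactly $k-1$ characters have $\chi([U])=-\kappa$. In particular $k$ is an integer and $k\geq2$.

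The set $K=H\setminus U$ has $\kappa$ elements. The $k-1$ characters just found satisfy $\chi([K])=\kappa$, so they are trivial on $K$. Thus $K$ generates a subgroup of index at least $k$ in $H$, that is, of order at most $|K|$. So $K$ is a subgroup. If $x=0$ we are done.

If $x\neq0$, then~\eqref{eq:theta} with $s=3$ shows that $h_1+h_2+h_3=0$ has $\kappa^2(k-1)=|U||U'|$ solutions in $U\times U\times U'$. Every pair $(h_2,h_3)\in U\times U'$ therefore extends to a solution, which forces $U'\subseteq H$. So $U'=K$.
\end{proof}

Now pass to $Q/K$ and rename $Q/K$ and $H/K$ as $Q$ and $H$. The two lemmas show that any scheme representing $(x,y)\notin\HH_1$ yields an identity
\begin{equation}\label{eq:fact}
\prod_{i=1}^m(1+t_iX^{g_i})=\alpha\,\Pi_{H,y},\qquad\alpha\neq0,\quad|H|=k\geq2,\quad y\in\mathbb{Q}\setminus\{1\}.
\end{equation}
The support of the right side contains $H\setminus\{0\}$, so we may assume that the $g_i$ generate $Q$.

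\subsection{The possible roots of unity}

Suppose that~\eqref{eq:fact} holds with every $t_i=-\zeta$, where $\zeta$ is a root of unity of order $N$. For a character $\chi$ let $\supp\chi=\{i:\chi(g_i)\neq1\}$, and let $\|\chi\|$ be its size. Then $\|\chi\|\geq1$ for non-trivial $\chi$.

If $N>1$, the trivial character gives $\alpha y=(1-\zeta)^m\neq0$, and so
\begin{equation}\label{eq:f}
f(\chi):=\prod_i\frac{1-\zeta\chi(g_i)}{1-\zeta}=\begin{cases}1&\text{if }\chi\in H^\perp,\\1/y&\text{otherwise.}\end{cases}
\end{equation}
Since $f$ is never zero, \emph{no $g_i$ has order divisible by $N$}. Dividing~\eqref{eq:fact} by $(1-\zeta)^m$ and comparing coefficients, we also find that
\begin{equation}\label{eq:int}
\frac1y\quad\text{and}\quad\frac{1-1/y}k\quad\text{lie in }\Z\big[\zeta,(1-\zeta)^{-1}\big].
\end{equation}

\begin{lem}\label{lem:N}
$N\in\{1,2,3,4,6\}$.
\end{lem}
\begin{proof}
Let $N>1$ and take a character $\chi$ of prime order $p$. Then
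\[
\prod_{a=0}^{p-1}f(\chi^a)=\Big(\frac{1-\zeta^p}{(1-\zeta)^p}\Big)^{\|\chi\|}
\]
is a non-zero rational number. By Galois conjugation there is $C>0$ such that $|1-\eta^p|=C|1-\eta|^p$ for all primitive $N$th roots of unity $\eta$. We show that $\phi(N)\leq2$.

If $p=2$, then $|1+\eta|/|1-\eta|=C$, which determines $\eta$ up to complex conjugation.

If $p\nmid N$, then $\eta\mapsto\eta^p$ permutes the primitive roots. The largest and the smallest values $M$ of $|1-\eta|$ therefore both satisfy $M=CM^p$. So they coincide, and again $\eta$ is determined up to conjugation.

Finally let $p$ be an odd divisor of $N$. There are $\phi(N)/\phi(N/p)\geq2$ primitive roots $\eta$ with $\eta^p=\zeta^p$. All have $|1-\eta|=|1-\zeta|$, so they are just $\zeta$ and $\bar\zeta$. Hence $\zeta^p$ is real, $\phi(N/p)=1$ and $\phi(N)=2$.
\end{proof}

Let $N\in\{2,3,4\}$ be a power of the prime $\ell$, and let $\chi$ have order prime to $\ell$. For $i\in\supp\chi$ the order of $\zeta\chi(g_i)$ has at least two prime divisors. As $f(\chi)$ is rational, \eqref{eq:val} gives
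\begin{equation}\label{eq:weight}
f(\chi)=\pm\ell^{-j},\qquad\text{where }j=\|\chi\|/\phi(N)\in\Z.
\end{equation}

\subsubsection{The case $N=1$}

The trivial character gives $y=0$, and $\prod_i(1-\chi(g_i))=\alpha\neq0$ for all $\chi\notin H^\perp$. For a prime $p\mid k$, take such a $\chi$ of $p$-power order. By~\eqref{eq:val}, $p$ is the only prime with $v_p(\alpha)>0$. So $k$ is a power of $p$.

Every character trivial on $g_1$ is trivial on $H$, so $H\leq\langle g_1\rangle$ is cyclic. Suppose $p^2\mid k$, and take $\chi$ of $p$-power order and faithful on $H$. Then $\chi,\chi^p\notin H^\perp$, and $v_p(1-\chi(g_i)^p)>v_p(1-\chi(g_i))$ for every $i$. This gives two different values for $v_p(\alpha)$. Hence $k=p$, and (a) holds.

\subsubsection{The cases $N=2$ and $N=4$}

If $k$ has an odd prime factor, apply~\eqref{eq:weight} to a character of odd order outside $H^\perp$. This gives $y=\pm2^j$ with $j\geq1$. If $k$ itself is odd, then $(y-1)/k\in\Z[\frac12]$ by~\eqref{eq:int}, so (c) holds.

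Suppose $k$ is even. Then some $g_i$ has even order, so $N=4$, and the Sylow $2$-subgroup of $Q$ is elementary abelian. There is thus a character $\chi\notin H^\perp$ of order $2$. Since $(1+\zeta)/(1-\zeta)=\zeta$, we have $1/y=\zeta^{\|\chi\|}$, whence $y=-1$. By the previous paragraph $k$ is a power of $2$.

If $k\geq8$, apply to~\eqref{eq:fact} a homomorphism $Q\to\F_2^3$ that maps $H$ onto $\F_2^3$. Each non-zero element of $\F_2^3$ is sent to $-1$ by four characters, so in this group $\prod_\chi f(\chi)$ is a power of $\zeta^4=1$. But by~\eqref{eq:f} it equals $(-1)^7$. So $k\leq4$, and (b) holds.

\subsubsection{The case $N=3$}

Here $3\nmid|Q|$, so~\eqref{eq:weight} applies to every character. It shows that $f(\chi)\neq1$ for non-trivial $\chi$. Hence $H=Q$, $y=\pm3^j$ with $j\geq1$, and $\|\chi\|=2j$ for every non-trivial $\chi$. By~\eqref{eq:int}, $y\equiv1\pmod k$. If $k$ is odd then (d) holds, because $y$ is odd.

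Let $k$ be even. Since $\big(\frac{1+\zeta}{1-\zeta}\big)^2=-\frac13$, a character of order $2$ gives $y=(-3)^j$. If $k$ is a power of $2$, then (e) holds by~\eqref{eq:lte}.

Otherwise fix a character $\psi$ of odd prime order. For any $\chi$ of order $2$ we have $\supp\chi\psi=\supp\chi\cup\supp\psi$. All three sets have size $2j$, so $\supp\chi=\supp\psi$. A character of order $2$ is determined by its support, so there is only one. The Sylow $2$-subgroup of $Q$ is therefore cyclic, of order $e$ say.

Project onto $\Z_e$, and let the image of $g_i$ be represented by the integer $b_i\geq0$. Over $R=\Z[\zeta,\frac13]$, identity~\eqref{eq:fact} becomes the polynomial congruence
\[
y\prod_i\frac{1-\zeta X^{b_i}}{1-\zeta}\equiv1+\frac{y-1}e\,(1+X+\dots+X^{e-1})\pmod{X^e-1}.
\]
The derivative at $X=1$ of a multiple of $X^e-1$ lies in $eR$. Differentiating at $X=1$ and multiplying by $1-\zeta$ gives
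\[
-\zeta y\sum_ib_i\equiv(1-\zeta)\,\frac{(y-1)(e-1)}2\pmod{eR}.
\]
Compare the coefficients of $1$ in the basis $1,\zeta$ of $R$ over $\Z[\frac13]$. As $e$ is a power of $2$ and $e-1$ is odd, we obtain $2e\mid y-1$. Together with $k\mid y-1$, this gives (d).

\subsubsection{The case $N=6$}

Now $1-\zeta$ is a unit. By~\eqref{eq:int}, $z=1/y$ is an integer with $z\equiv1\pmod k$, and $z\neq1$. For a prime $p\mid k$ take $\chi\notin H^\perp$ of $p$-power order. The order of $\zeta\chi(g_i)$ is divisible by each prime in $\{2,3\}\setminus\{p\}$. By~\eqref{eq:val}, $v_\ell(z)=0$ unless $\{p,\ell\}=\{2,3\}$.

If $k$ were neither a power of $2$ nor a power of $3$, this would give $z=-1$ and so $k=2$, a contradiction. If $k$ is a power of $3$, then $z=\pm2^j$ with $j\geq1$, and $z\equiv1\pmod3$ forces $z=(-2)^j$. So (f) holds by~\eqref{eq:lte}.

If $k$ is a power of $2$, take any character $\chi$ of order $2$. Since $\big(\frac{1+\zeta}{1-\zeta}\big)^2=-3$ and $f(\chi)$ is rational, $\|\chi\|=2j$ is even and $f(\chi)=(-3)^j\neq1$. Hence $z=(-3)^j$, and (e) holds by~\eqref{eq:lte}.

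This proves that the conditions of Theorem~\ref{thm:class} are necessary.

\subsection{Constructions for $q=2,3,4,6$}

For each listed point we first exhibit an identity~\eqref{eq:fact} with all $t_i$ equal to a root of unity $t=-\zeta$ of order $q\in\{2,3,4,6\}$. It is enough to compare character values.

For (a), take $t=-1$ and each non-zero element of $\Z_k$ once. The product has value $0$ at the trivial character and $k$ at the others.

For (b) and (e), let $k=2^a$ divide $4j$, with $j=1$ in (b). Take each non-zero element of $Q=H=\F_2^a$ exactly $4j/k$ times. Every non-trivial character has $\|\chi\|=2j$, so $f(\chi)=\big(\frac{1+\zeta}{1-\zeta}\big)^{2j}$. For $\zeta$ of order $4$, $3$ and $6$ this gives $y=-1$, $(-3)^j$ and $(-3)^{-j}$ respectively.

For (c), take $t=\ii$ and the coefficients $\pm2^i\in\Z_k$, $0\leq i<j$. The product is $t^jU_{2^j}(X)$. As $k$ is odd, reducing Lemma~\ref{lem:shift} modulo $k$ shows that this is $\pm t^j\Pi_{\Z_k,y}$.

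For (d), take $t$ of order $6$ and the coefficients $\pm2\cdot3^i\in\Z_{2k}$, $0\leq i<j$. Here $(1+tX^{2b})(1+tX^{-2b})=t\,U_3(X^b)$, so the product is $t^jU_{3^j}(X)$. Lemma~\ref{lem:shift} applies with $X^{y-1}=1$.

For (f), let $k=3^a$, let $\zeta$ have order $6$, and take each non-zero element of $Q=H=\F_3^a$ exactly $3j/k$ times. A non-trivial character takes each primitive cube root of unity as its value on $j$ of the coefficients. So $f(\chi)=\big((1+\zeta+\zeta^2)/(1-\zeta)^2\big)^j=(-2)^j$.

It remains to choose the events. Let $S$ be the total size. For $q=2$ let $\Sigma$ and $\Sigma'$ say that $S$ is even and odd, and apply~\eqref{eq:gen} and~\eqref{eq:potts}.

For $q=3,4,6$, append at least one zero coefficient, so as to make $12\mid m$. Then $\alpha=(1+t)^m/y$ is real, so~\eqref{eq:fact} holds with the same $\alpha$ for $t$ and for $\bar t$. Also the product vanishes when $t$ is replaced by $-1$. For $q=4,6$ let $\Sigma$ and $\Sigma'$ say that $\lfloor2S/q\rfloor$ is even and odd. For $q=3$ let them say that $S\equiv0$ and $S\equiv1\pmod3$.

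In each case $1_\Sigma-1_{\Sigma'}$ is a linear combination of $t^S$, $\bar t^{\,S}$ and $(-1)^S$. The first two coefficients have sum $\gamma=1,1,\frac23$ for $q=3,4,6$. So for $E\neq\emptyset$
\[
\Phi(G)=\gamma\,(2^{-m}\alpha)^{|E|}(x-1)^{-r(G)}T(G;x,y),
\]
while $\Phi(G)=1$ for $E=\emptyset$. A suitable $G_0$ exists by the description of $\Lambda$ in Lemma~\ref{lem:sep}. This completes the proof of Theorem~\ref{thm:class}.\qed

\section{Eulerian conditions and the number of subgraphs}\label{sec:eul}

We return to schemes that need not be unweighted. When $Q=\F_2^a$, the event $\Delta$ says that certain symmetric differences of the $A_i$ are eulerian, and every such system of conditions arises in this way. The next theorem shows that~\eqref{eq:main} cannot be extended to any new $k$ with these conditions alone.

\begin{thm}\label{thm:eul}
For $k\geq2$, the point $(0,1-k)$ is represented by a scheme over an elementary abelian $2$-group if and only if $k\in\{2,4\}$.
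\end{thm}
\begin{proof}
The cases $k=2,4$ are Goodall's. Conversely, start from~\eqref{eq:fact} and project onto $H$, so that $Q=H$ is elementary abelian of order $k$. No character value of the product vanishes. Hence no $t_i$ is $-1$, and $t_i\neq1$ when $g_i\neq0$. For $g\neq0$ put
\[
\rho_g=\prod_{i:\,g_i=g}\Big|\frac{1+t_i}{1-t_i}\Big|>0.
\]
Each quotient is purely imaginary, so $\rho_g$ lies in a cyclotomic field. By~\eqref{eq:fact}, the product $\prod_{g\neq0}\rho_g^{(1-\chi(g))/2}$ equals $k-1$ for non-trivial $\chi$, and it equals $1$ for trivial $\chi$.

Fix $h\neq0$, raise this equation to the power $-\chi(h)$, and multiply over all $\chi$. Orthogonality gives $\rho_h^{k/2}=k-1$. If $k\geq8$, then $\rho_h^{k/8}$ is a real fourth root of $k-1$ lying in an abelian extension of $\mathbb{Q}$. All its conjugates are therefore real, and so equal to it up to sign. Its square $\sqrt{k-1}$ is then rational, contradicting $k-1\equiv3\pmod4$.
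\end{proof}

For $d\geq2$ let $\lambda(d)=\sum_\ell(\ell-1)v_\ell(d)$, the sum being over primes $\ell$.

\begin{prop}
For $k\geq3$, the least number of subgraphs in a scheme representing $(0,1-k)$ is at least $\lambda(k-1)$ and at most $4\lambda(k-1)$. For $k=2^j+1$ with $j\geq1$, the least number in an unweighted scheme is exactly $2j$.
\end{prop}
\begin{proof}
For $y=1-k$ the right side of~\eqref{eq:fact} is $-\alpha[H\setminus\{0\}]$. So $\alpha$ is an algebraic integer, and $\prod_i(1+t_i)=\alpha(1-k)\neq0$. By~\eqref{eq:val}, each $1+t_i$ has positive valuation at no more than one prime $\ell$, and that valuation is at most $1/(\ell-1)$. Hence $m\geq\lambda(k-1)$.

If all the $t_i$ equal $t$, then $t\neq1$, since the coefficient of $X^0$ vanishes. So $v_2(1+t)\leq\frac12$, and $m\geq2j$ when $k-1=2^j$. Theorem~\ref{thm:fermat} attains this bound.

For the upper bound write $d=k-1=d_1\cdots d_s$ with each $d_i$ prime, and put $e_i=d_1\cdots d_{i-1}$. For $1\leq j<d_i$ take subgraphs $A_{ij},B_{ij},C_{ij},D_{ij}$, each with weight $jd/d_i$ in $S$. Give them the coefficients $e_i,-e_i,0,0$ in $\Z_{2k}$, except that $C_{1,1}$ and $D_{1,d_1-1}$ receive coefficient $k$. Let $\Sigma$ and $\Sigma'$ say that $\lfloor S/d\rfloor$ is even and odd.

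A root of $t^d=-1$ has order $2d$ exactly when each $t^{d/d_i}$ has order $2d_i$. As in the proof of Theorem~\ref{thm:all}, $w_t=0$ unless $t$ has order $2d$. In that case~\eqref{eq:U} and Lemmas~\ref{lem:shift} and~\ref{lem:prod} give
\[
w_t=X^k\prod_i(-1)^{d_i-1}d_i\,U_{d_i}(X^{e_i})=\pm d\,\Pi_{H,1-k},
\]
with a sign independent of $t$. The rest of that proof now shows that~\eqref{eq:main} holds with these $4\lambda(k-1)$ subgraphs.
\end{proof}

\end{document}
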